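\documentclass[11pt]{article}
\usepackage{amsmath}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\RE}{\mathrm{Re}}
\newcommand{\IM}{\mathrm{Im}}
\newcommand{\V}[1]{\mathbf{#1}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\large\bf Maximal T violation in neutral B decays}
\vspace{0.8cm}

\begin{center}\begin{minipage}{12cm}
\noindent{\bf Abstract}

The known tests of T violation with $b\to c\bar cs$ decays give effects of at most $\sin2\beta\simeq0.71$. We derive the exact maximum, over all neutral B states, of the difference between a transition probability and its time reverse. Per surviving meson it exceeds $0.999$. The required states are selected by the angular distribution of $B\to J/\psi(l^+l^-)K^*(K_S\pi^0)$. In this decay we construct asymmetries which vanish under T invariance for arbitrary strong phases and arbitrary CPT violation in mixing. With the measured strong phase and a $J/\psi K_S$ tag, the probability difference reaches $99.8\%$. At the optimal decay angles the time-integrated asymmetry is $41\%$, $52\%$ or $86\%$, depending on the tag.
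\end{minipage}\end{center}

\section*{1. Introduction}

A direct test of time reversal compares a transition $i\to f$ with the transition $Tf\to Ti$. A weak decay cannot be run backwards in practice, but the oscillation of a neutral meson can. Kabir proposed to compare the two directions of the flavor oscillation \cite{Kabir}, and CPLEAR did so for kaons \cite{CPLEAR}. For B mesons this asymmetry is at most of order $10^{-3}$ in the Standard Model (SM).

Du and Wei looked for a larger effect in the T-odd angular correlation of $B^0\to J/\psi(l^+l^-)K^*(K_S\pi^0)$ \cite{DW}. Neglecting final state interaction (FSI), they found a time-integrated asymmetry of $4$--$7\%$, and they asked where a large T violation could be found. The strong phases of this decay have since been measured and do not vanish \cite{LHCb}. Moreover, a T-odd correlation is not in general a comparison of time reversed processes \cite{DL,GR,Bevan}. The term used in \cite{DW} is the CP-even one from which $\cos2\beta$ is measured \cite{cos2b}, and it survives in a T invariant theory.

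A large T violation was found by another method. In $\Upsilon(4S)\to B^0\bar B^0$ the first decay prepares the state of the surviving meson and the second decay analyzes it. Transitions between a flavor state and a CP eigenstate can then be observed in both directions \cite{BB,BMV}. BaBar measured their asymmetry, whose SM amplitude is $\sin2\beta$ \cite{BaBar}. The underlying assumptions are examined in \cite{Applebaum,BBN16}.

Two extensions of that method are closest to our work. Bevan, Inguglia and Zoccali use the transversity amplitudes of $B\to VV$ as additional CP filters \cite{Bevan}. Bernab\'eu, Botella and Nebot admit general pairs of channels by adding measured survival probabilities. For a final state which is not a CP eigenstate, they remove the fake effects by summing over it and its CP conjugate \cite{BBN14}. For $b\to c\bar cs$ decays both extensions again give at most $\sin2\beta$.

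In this paper we show that $\sin2\beta$ is not the limit. We find the true limit, which requires B states that are changed by T. The interference of CP-even and CP-odd amplitudes in $B\to J/\psi K^*$ selects such states, and we show how to measure their time reversed transitions without neglecting FSI. We use the standard Bloch vector description of mixing. Recent applications of it, including one to $B_s\to VV$, are given in \cite{Cheng,AS}.

\section*{2. T violation in the oscillation of general neutral B states}

We make the assumptions of the BaBar test.
\begin{itemize}
\item[(a)] The B pair is produced in the antisymmetric state. Each meson evolves with $U=e^{-i\Lambda t}$, where $\Lambda$ is a $2\times2$ matrix in the basis $(B^0,\bar B^0)$.
\item[(b)] There are no wrong-sign or wrong-strangeness decays, and CP violation of kaons is negligible.
\item[(c)] The $b\to c\bar cs$ interaction conserves CPT and has a single weak phase.
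\end{itemize}
Some assumption about CPT in the decay is needed in tests of this kind \cite{Applebaum}. The matrix $\Lambda$ and the strong phases are unrestricted.

By (c) we can choose phases so that the decay interaction is invariant under CP and T, where CP exchanges $|B^0\rangle$ and $|\bar B^0\rangle$ and T is complex conjugation in this basis. T invariance of the oscillation then means $\Lambda_{12}=\Lambda_{21}$, that is $U^\top=U$.

A pure or mixed B state is described by
\begin{equation}
\Pi(\V n)=\tfrac12(1+\V n\cdot\boldsymbol\sigma),\qquad |\V n|\le1 .
\end{equation}
The states $B^0,\bar B^0$ have $\V n=\pm\V e_3$, and the CP eigenstates $B_\pm$ have $\V n=\pm\V e_1$. T and CP send $\V n$ respectively to
\begin{equation}
\tilde{\V n}=(n_1,-n_2,n_3),\qquad \bar{\V n}=(n_1,-n_2,-n_3),
\end{equation}
with $\Pi(\tilde{\V n})=\Pi(\V n)^\top$ and $\Pi(\bar{\V n})=\sigma_1\Pi(\V n)\sigma_1$. The probabilities of a transition and of its time reverse are
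\begin{align}
P&\equiv P(\V i\to\V j)=\Tr[\Pi(\V j)\,U\,\Pi(\V i)\,U^\dagger],\nonumber\\
P_T&\equiv P(\tilde{\V j}\to\tilde{\V i})=\Tr[\Pi(\V j)\,U^\top\,\Pi(\V i)\,(U^\top)^\dagger].\label{PT}
\end{align}
The last form follows by transposing the matrix under the trace. It shows that T invariance implies $P=P_T$ for all $\V i,\V j$.

For any window of decay times we define
\begin{equation}
\Delta=\frac{\int(P-P_T)\,dt}{\int e^{-\Gamma t}\,dt},\qquad
A=\frac{\int(P-P_T)\,dt}{\int(P+P_T)\,dt},
\end{equation}
where $\Gamma$ is the mean width. The window may be a single instant or the whole range $t>0$. The ratio $A$ is the usual asymmetry, and it can be large when both probabilities are small. The difference per surviving meson, $\Delta$, is a stricter measure of the size of the effect.

We now evaluate them in the SM, neglecting $\Delta\Gamma$ and $|q/p|-1$. Put $S=\sin2\beta$ and $C=\cos2\beta$, both positive, and $\tau=\Delta m\,t$. Since $q/p=e^{-2i\beta}$,
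\begin{equation}
U=e^{-imt-\Gamma t/2}\Big[\cos\frac\tau2+i\sin\frac\tau2\;\V l\cdot\boldsymbol\sigma\Big],\qquad \V l=(C,-S,0).
\end{equation}
With $s=\sin\tau$ and $v=1-\cos\tau$, this rotates $\V i$ into $(1-v)\V i+v(\V l\cdot\V i)\V l-s\,\V l\times\V i$. Transposing $U$ changes the sign of $S$. Separating the parts of the rotation which are even and odd in $S$, we get
\begin{equation}
P=\tfrac12e^{-\Gamma t}[1+\V j\cdot(M+K)\V i],\qquad
P_T=\tfrac12e^{-\Gamma t}[1+\V j\cdot(M-K)\V i],\label{PSM}
\end{equation}
where
\begin{equation}
M=\begin{pmatrix}1-vS^2&0&0\\0&1-vC^2&sC\\0&-sC&1-v\end{pmatrix},\qquad
K=S\begin{pmatrix}0&-vC&s\\-vC&0&0\\-s&0&0\end{pmatrix}.
\end{equation}
Thus
\begin{equation}
\Delta=\V j\cdot K\V i,\qquad A=\frac{\V j\cdot K\V i}{1+\V j\cdot M\V i}.\label{DA}
\end{equation}
For a finite window, $s$ and $v$ are replaced by their averages with weight $e^{-\Gamma t}$. For the whole range these are
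\begin{equation}
s\to\frac{x}{1+x^2},\qquad v\to\frac{x^2}{1+x^2},\qquad x=\frac{\Delta m}{\Gamma}.\label{avg}
\end{equation}

If one of the two states is a flavor state, then $|\Delta|\le S|s|$, because the third row and the third column of $K$ have this length. The same holds if both states are T invariant, since then $i_2=j_2=0$ and $\Delta=Ss(j_1i_3-j_3i_1)$. This is why the earlier tests stop at $\sin2\beta$. None of them uses the entries $K_{12}=K_{21}=-\frac12v\sin4\beta$.

For general states the Schwarz inequality gives
\[
|K\V i|^2=S^2\big[(s\,i_3-vC\,i_2)^2+(s^2+v^2C^2)\,i_1^2\big]\le S^2(s^2+v^2C^2).
\]
Hence, {\it for all states and every time window},
\begin{equation}
|\Delta|\le S\sqrt{s^2+v^2C^2},\label{bound}
\end{equation}
{\it with equality when $\V i=\V e_1$ and $\V j$ is a unit vector along $(0,vC,s)$.}

At a fixed time $s^2=v(2-v)$, and the bound becomes $\sqrt{1-(1-vS^2)^2}$. Its maximum over $0\le v\le2$ is
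\begin{equation}
|\Delta|_{\max}=\begin{cases}\sin4\beta,&\sin2\beta\le1/\sqrt2,\\ 1,&\sin2\beta\ge1/\sqrt2.\end{cases}\label{max}
\end{equation}
The measured value $\sin2\beta=0.71\pm0.01$ \cite{HFLAV} lies at the boundary between the two cases, and $|\Delta|_{\max}>0.999$ throughout this range. So there is a transition which practically every surviving meson makes, while its time reverse is practically forbidden.

The time-integrated asymmetry can also be maximal. For two orthogonal pure states,
\begin{equation}
P(-\V n\to\V n)=\tfrac12e^{-\Gamma t}v\,[1-(\V l\cdot\V n)^2],\qquad
P_T=\tfrac12e^{-\Gamma t}v\,[1-(\tilde{\V l}\cdot\V n)^2].\label{orth}
\end{equation}
Their asymmetry is constant in time. Kabir's choice $\V n=\V e_3$ gives zero in the present approximation. The choice $\V n=\V l$ gives $P=0$ and $P_T=\frac12e^{-\Gamma t}v\sin^24\beta$, so that $|A|=1$.

\section*{3. T violation in the angular distribution of $B\to J/\psi K^*$ decay}

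We return to an arbitrary $\Lambda$ and relate $P$ and $P_T$ to decay rates. Let $c$ be a class of final states $f$, for example one channel in one angular bin with the spins summed. Let $a_f=(A_f,\bar A_f)$ be the row of decay amplitudes of $B^0$ and $\bar B^0$. The positive matrix
\begin{equation}
\sum_{f\in c}a_f^\dagger a_f=w_c\,\Pi(\V n_c)
\end{equation}
defines a weight $w_c$ and a filter vector $\V n_c$. A state $\V r$ decays into $c$ at the rate $\frac12w_c(1+\V n_c\cdot\V r)$. The channels $l^\pm X$ have $\V n_c=\pm\V e_3$, while $J/\psi K_L$ and $J/\psi K_S$ have $\V e_1$ and $-\V e_1$.

The amplitude for the pair to decay into $f$ at time $t_1$ and into $g$ at time $t_1+t$ is $\det U(t_1)\,a_gU(t)\chi_f/\sqrt2$, where $\chi_f=(-\bar A_f,A_f)^\top$. Comparing matrix elements shows that $\sum_{f\in c}\chi_f\chi_f^\dagger=w_c\Pi(-\V n_c)$. The integral over $t_1$ gives a common constant. So the rate for class $c$ followed by class $d$ is
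\begin{equation}
I(c,d;t)\propto w_cw_d\,P(-\V n_c\to\V n_d).\label{pair}
\end{equation}
This is the filtering identity of \cite{BBN14,BBN16}, summed over the classes. When the filter vectors are known, the normalizations are fixed by the rates at $t=0$, where $U=1$.

Consider now $B\to J/\psi(l^+l^-)K^*(K_S\pi^0)$. Let $\theta_1,\theta_2$ be the helicity angles of the kaon and of $l^+$, and let $\phi$ be the angle between the decay planes. In terms of $H_0$ and $H_{\parallel,\perp}=(H_{+1}\pm H_{-1})/\sqrt2$, the angular distribution of a $B^0$ \cite{KP,DW} is proportional to $F_++F_-+\IM Z$, where
\begin{align}
F_+&=\tfrac14\sin^2\theta_1(1+\cos^2\theta_2-\sin^2\theta_2\cos2\phi)|H_\parallel|^2
+\cos^2\theta_1\sin^2\theta_2|H_0|^2\nonumber\\
&\quad-\tfrac{\sqrt2}4\sin2\theta_1\sin2\theta_2\cos\phi\;\RE(H_\parallel H_0^*),\nonumber\\
F_-&=\tfrac14\sin^2\theta_1(1+\cos^2\theta_2+\sin^2\theta_2\cos2\phi)|H_\perp|^2,\label{ang}\\
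Z&=-\Big[\tfrac12\sin^2\theta_1\sin^2\theta_2\sin2\phi\;H_\parallel
+\tfrac{\sqrt2}4\sin2\theta_1\sin2\theta_2\sin\phi\;H_0\Big]H_\perp^*.\nonumber
\end{align}
The states $0$ and $\parallel$ are CP even and $\perp$ is CP odd \cite{Dunietz}. For a meson $\psi_1|B^0\rangle+\psi_2|\bar B^0\rangle$, therefore, $H_0$ and $H_\parallel$ are multiplied by $\psi_1+\psi_2$ and $H_\perp$ by $\psi_1-\psi_2$. In terms of the Bloch vector $\V r$ of the meson,
\[
|\psi_1\pm\psi_2|^2=1\pm r_1,\qquad(\psi_1+\psi_2)(\psi_1-\psi_2)^*=r_3+ir_2 .
\]
The rate is then proportional to $(1+r_1)F_++(1-r_1)F_-+r_2\RE Z+r_3\IM Z$, so the filter vector is
\begin{equation}
\V n=\frac{(F_+-F_-,\;\RE Z,\;\IM Z)}{F_++F_-}.\label{filter}
\end{equation}
For a bin, $F_\pm$ and $Z$ are integrated over the bin.

The component $n_2$ is the one that flavor and CP filters lack. The component $n_3$ is the familiar T-odd correlation produced by FSI. Both $n_1$ and $n_3$ can be read from the angular distribution of the flavor-specific mode $J/\psi K^*(K^+\pi^-)$, with no knowledge of $\Lambda$.

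Because of FSI, the state $\tilde{\V n}$ needed for the reversed transition is in general not prepared by any angular bin. This is overcome by the identities
\[
\Pi(\tilde{\V n})=\Pi(-\V n)+n_1\sigma_1+n_3\sigma_3,\qquad
\Pi(-\tilde{\V m})=\Pi(\V m)-m_1\sigma_1-m_3\sigma_3 .
\]
Take as reference the events with a first decay of filter vector $\V m$ and a second decay of filter vector $\V n$, so that $P=P(-\V m\to\V n)$. Then
\begin{equation}
P_T=\Tr\Big\{\big[\Pi(\V m)-m_1\sigma_1-m_3\sigma_3\big]\,U\,
\big[\Pi(-\V n)+n_1\sigma_1+n_3\sigma_3\big]\,U^\dagger\Big\}.\label{master}
\end{equation}
Insert $\sigma_k=\Pi(\V e_k)-\Pi(-\V e_k)$ and expand. By Eq.~(\ref{pair}), every term is a measurable rate. The first term is the rate for the same two decays in the opposite order. In the others, one or both decays are replaced by $l^\pm X$ or $J/\psi K_{S,L}$.

{\it Thus Eq.~(\ref{master}) gives the exact time reversed probability in terms of data. If T is conserved it equals $P$, whatever the strong phases, the angular bins, $\Delta\Gamma$ and the CPT violation $\Lambda_{11}-\Lambda_{22}$.}

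The test becomes simpler if CPT holds in mixing. Then $\Lambda_{11}=\Lambda_{22}$, so $U^\top=\sigma_1U\sigma_1$, and Eq.~(\ref{PT}) gives
\begin{equation}
P_T=P(\bar{\V i}\to\bar{\V j}).\label{mirror}
\end{equation}
The reflection $\phi\to-\phi$ leaves $F_\pm$ unchanged and reverses $Z$. It therefore sends $\V n$ to $\bar{\V n}$ and preserves the weight. The CP filters obey $\bar{\V n}=\V n$. It follows that {\it when each meson decays to $J/\psi K_{S,L}$ or $J/\psi K^*(K_S\pi^0)$, the asymmetry under reflection of all angles $\phi$ is exactly the time reversal asymmetry $A$, for any FSI.} This counting asymmetry is also a CP asymmetry, a true triple product in the sense of \cite{GR}. The CPT independent test is Eq.~(\ref{master}).

For a flavor tag the argument fails, since $\bar{\V e}_3=-\V e_3$. By Eq.~(\ref{PSM}), the reflection asymmetry of an initial $B^0$ in the SM is
\begin{equation}
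\frac{n_2\,sC+n_3(1-v)}{1+n_1Ss}.
\end{equation}
For the bin $\sin2\phi<0$ this is the observable of \cite{DW}. Its numerator comes entirely from the T-even matrix $M$, and it does not vanish at $\beta=0$.

We now compute the size of the genuine asymmetries in the SM. At $\theta_1=\theta_2=\pi/2$, Eq.~(\ref{filter}) becomes
\begin{equation}
\V n(u)=\cos u\;\V e_1+\sin u\;\V d,\qquad
\tan\frac u2=-\frac{|H_\perp|}{|H_\parallel|}\cot\phi,\label{circle}
\end{equation}
where $\V d=(0,\cos\delta,\sin\delta)$ and $\delta=\arg(H_\parallel H_\perp^*)$. So the decay selects a pure state, which runs over a great circle as $\phi$ varies. FSI only tilts this circle.

We may take $0\le\delta\le\pi/2$. Indeed, $\delta\to\delta+\pi$ amounts to $u\to-u$. Also, for $\V i=\V e_1$ or $\V e_3$, the reverse of $-\V n\to\V i$ is $\V i\to(-n_1,n_2,-n_3)$. Thus $\delta\to-\delta$ amounts to taking $J/\psi K^*$ as the first decay of the reference events. We exclude only the value $\delta=\pi/2$, at which $n_2=0$.

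To optimize over $u$ we use the following fact. For orthogonal vectors $\V a,\V b$ in the plane of the circle, with $|\V b|<1$,
\begin{equation}
\max_u\frac{|\V a\cdot\V n|}{1+\V b\cdot\V n}=\frac{|\V a|}{\sqrt{1-|\V b|^2}}.\label{opt}
\end{equation}
To see this, let $\xi$ be the component of $\V n$ along $\V b$. Then $(\V a\cdot\V n)^2=|\V a|^2(1-\xi^2)$, and
\[
(1+|\V b|\xi)^2-(1-|\V b|^2)(1-\xi^2)=(\xi+|\V b|)^2\ge0,
\]
with equality at $\xi=-|\V b|$.

First, let the tag be a flavor decay, so that $\V i=\V e_3$ and $\V j=\V n(u)$. Eqs.~(\ref{DA}) and (\ref{opt}) give $\Delta=Ss\cos u$ and
\begin{equation}
\max_u|A|=\frac{S|s|}{\sqrt{1-[sC\cos\delta+(1-v)\sin\delta]^2}}.\label{flav}
\end{equation}
This is never below the asymmetry $S|s|$ of the BaBar test. At the time given by $\cot\tau=C\tan\delta$, the square of the bracket is $s^2C^2+\cos^2\tau=1-S^2s^2$, and the asymmetry is exactly $1$.

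This test has a version with only two rates. Since $\Pi(\tilde{\V n}(u))=\Pi(-\V n(\pi-u))+n_3\sigma_3$, we have for any $\Lambda$
\begin{equation}
P_T=P(-\V n(\pi-u)\to B^0)+n_3\big[P(B^0\to B^0)-P(\bar B^0\to B^0)\big].
\end{equation}
The FSI term drops out at the time when the mixed and unmixed probabilities cross. There one simply compares the normalized rate for $l^-$ followed by the angle $u$ with that for the angle $\pi-u$ followed by $l^+$. In the SM the crossing is at $\tau=\pi/2$, where
\begin{equation}
\max_u|A|=\frac{S}{\sqrt{1-C^2\cos^2\delta}}.\label{cross}
\end{equation}

Second, let the tag be $J/\psi K_S$, so that $\V i=\V e_1$. Then
\begin{equation}
\Delta=-S\sin u\,(vC\cos\delta+s\sin\delta),\qquad
\max_u|A|=\frac{S\,|vC\cos\delta+s\sin\delta|}{\sqrt{1-(1-vS^2)^2}}.\label{cp}
\end{equation}
Here even the $\sin\delta$ term carries the factor $\sin2\beta$. At the time given by $\cot(\tau/2)=C\tan\delta$, the vector $\V d$ is parallel to $(0,vC,s)$. {\it So for every $\delta\neq\pi/2$ this decay attains the bound (\ref{bound})}, at $u=\pm\pi/2$. At the same time $\max_u|A|=1$.

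Writing $vC\cos\delta+s\sin\delta=C\cos\delta+(\sin\delta\sin\tau-C\cos\delta\cos\tau)$ and maximizing over $\tau$, we find
\begin{equation}
\max_{u,t}|\Delta|=S\Big[C\cos\delta+\sqrt{1-S^2\cos^2\delta}\Big].\label{peak}
\end{equation}
The bracket exceeds $1$ when $0<\cos\delta<2C$. Since $2C\simeq1.4$, the old limit $\sin2\beta$ is exceeded for every $\delta\ne\pi/2$.

Third, let both mesons decay to $J/\psi K^*$ at the same angles. Correlated decays of this type were proposed earlier as signals of CP violation \cite{Wolf,Charles}. From Eq.~(\ref{orth}),
\begin{equation}
A=\frac{2CS\cos\delta\,\sin u\cos u}{S^2\cos^2u+(1-S^2\cos^2\delta)\sin^2u},\qquad
\max_u|A|=\frac{C\cos\delta}{\sqrt{1-S^2\cos^2\delta}}.\label{double}
\end{equation}
The maximum occurs when the two terms in the denominator are equal. This asymmetry is independent of time, so nothing is lost by integration. Without FSI its maximum is $1$.

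In these three cases the reference probability is a single measured rate. If linear combinations of rates are allowed for it too, as in ordinary process tomography, one bin with $n_2\ne0$ supplies
\[
\sigma_2=\big[2\Pi(\V n)-\Pi(\V e_3)-\Pi(-\V e_3)-n_1\sigma_1-n_3\sigma_3\big]/n_2 ,
\]
and similarly for the prepared state $\Pi(-\V n)$. Every $P(\V i\to\V j)$ is then determined, including those which give Eq.~(\ref{max}) and the time-integrated value $|A|=1$.

For numerical values we take $S=0.71$ and $x=0.77$ \cite{HFLAV}. The normalized amplitudes measured in \cite{LHCb} are $|H_\parallel|^2=0.227$ and $|H_\perp|^2=0.201$, with phases $-2.94$ and $2.94$. Hence $\cos\delta=0.920$ and $\sin\delta=0.392$. No hadronic model is needed. Table 1 follows from Eqs.~(\ref{avg}), (\ref{orth}) and (\ref{flav})--(\ref{double}).

\begin{table}[hbt]
\begin{center}
Table 1. T violation for different pairs of decays, with the measured strong phase. Each entry is optimized separately.

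\vspace{0.3cm}
\begin{tabular}{|l|c|c|c|}\hline\hline
Pair of decays & peak $|\Delta|$ & peak $|A|$ & integrated $|A|$\\ \hline
flavor, $J/\psi K_{S,L}$ (BaBar test) & 0.71 & 0.71 & 0.34\\ \hline
flavor, $J/\psi K^*$ & 0.71 & 1 & 0.41\\
$J/\psi K_S$, $J/\psi K^*$ & 0.998 & 1 & 0.52\\
$J/\psi K^*$ twice, equal angles & 0.92 & 0.86 & 0.86\\ \hline
maximum over all states & 1 & 1 & 1\\ \hline
\end{tabular}
\end{center}
\end{table}

The two-rate asymmetry (\ref{cross}) is $0.93$. The peak (\ref{peak}) lies at $\tau\simeq2.6$ and $\phi\simeq\pm43^\circ$. There the probabilities of the two conjugate transitions, per surviving meson, are $0.999$ and $0.001$. Their peak difference stays above $0.99$ when $S$ is varied by $0.01$ and $\delta$ by $0.05$.

The table refers to ideal angles. Finite bins leave Eqs.~(\ref{master}) and (\ref{mirror}) exact, but they shorten $\V n$. As an example, integrate Eq.~(\ref{ang}) over $|\cos\theta_{1,2}|<0.2$. The bin $30^\circ<\phi<60^\circ$ has $\V n\cdot\V d=-0.87$, so the peak $|\Delta|$ with a $J/\psi K_S$ tag is $0.87$. The bin $62^\circ<\phi<82^\circ$ has $\V n=0.81\,\V e_1-0.50\,\V d$, so the integrated asymmetry with a flavor tag is $0.39$. Both remain above the first row of the table. A $K\pi$ S wave, neglected here as in \cite{DW}, would have to be included in $\V n$.

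The limiting factor is the number of events. The branching ratios of $J/\psi K^*(K_S\pi^0)$ and $J/\psi K_S$, including $J/\psi\to l^+l^-$ and $K_S\to\pi^+\pi^-$, are about $2\times10^{-5}$ and $4\times10^{-5}$ \cite{PDG}. The Belle II design sample contains about $3\times10^{10}$ neutral pairs. Before tagging, efficiencies and angular cuts, it would give about $10^6$ events for the first test, a few tens for the second and about ten for the third. The last two tests therefore need a much larger sample. We have not studied the experimental sensitivity, and a larger asymmetry does not by itself imply a more precise value of $\beta$.

\section*{4. Conclusion}

We have determined how large T violation in neutral B oscillation can be, and in which decays the maximum is reached. The sharp SM bound on the difference between time reversed probabilities is Eq.~(\ref{bound}). At the measured $\beta$ it reaches practically $100\%$, compared with $71\%$ for the earlier tests.

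The angular distribution of $B\to J/\psi(l^+l^-)K^*(K_S\pi^0)$ attains this bound when the other meson decays to $J/\psi K_S$. With the measured strong phase the difference peaks at $99.8\%$. At the optimal angles, the time-integrated asymmetry is $41\%$ with a flavor tag, $52\%$ with a CP tag and $86\%$ with a second $J/\psi K^*$ decay. The corresponding value for the BaBar test is $34\%$.

When the reversed probability is obtained from Eq.~(\ref{master}), neither FSI nor CPT violation in mixing can imitate these effects. As in the BaBar test, CPT invariance of the decay amplitudes is assumed. Only the flavor-tagged test will have a sizeable sample at Belle II.

\end{document}
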